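\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}

\title[Circulant weighing matrices]{Circulant weighing matrices come from groups of subexponential order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every circulant weighing matrix of weight $n$ is generated from a subgroup of order $\exp(n^{o(1)})$, improving the bound $2^{n-1}$ of Leung and Schmidt. In particular, proper circulant weighing matrices of odd prime power weight $n$ have order $\exp(n^{o(1)})$. For general abelian groups, we show that the optimal bound is $\exp(n^{1/2+o(1)})$. The main tool is an additive-combinatorial result about weighted sets whose differences cancel.
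\end{abstract}

\maketitle

\section{Introduction}

A \emph{weighing matrix} of weight $n$ is a square matrix $M$ with entries $0,\pm1$ such that $MM^T=nI$. Circulant weighing matrices have been studied since the 1970s, when Wallis and Whiteman~\cite{WW} constructed examples of order $q^2+q+1$ and weight $q^2$ for all prime powers $q$. For $q=2$, one can take the first row to be
$$-1,\ 1,\ 1,\ 0,\ 1,\ 0,\ 0.$$

It is convenient to work in the group ring of a finite abelian group $G$. For $X=\sum_g X_g[g]\in\Z[G]$, write $X^*:=\sum_g X_g[-g]$, and say that $X$ has \emph{weight $n$} if $XX^*=n$. Such an $X$ has at most $n$ nonzero coefficients. The $G$-invariant weighing matrices of weight $n$ correspond to the elements of weight $n$ with coefficients $0,\pm1$, and circulant matrices are the case of cyclic $G$. One calls $X$ \emph{proper} if its support lies in no coset of a proper subgroup.

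How large a group does one need in order to see all of the matrices of a given weight? Some weights admit infinitely many proper examples, because pieces of $X$ that annihilate one another can be translated independently. Accordingly, say that $X$ is \emph{generated from} a subgroup $H$ if its restrictions $X_1,\dots,X_k$ to the cosets of $H$ satisfy $X_iX_j=0$ for $i\ne j$.

In 2011, Leung and Schmidt~\cite{LS1} reduced the classification of the circulant weighing matrices of a given weight to a finite problem. They also showed that only finitely many are proper when the weight is an odd prime power. In 2018, they proved~\cite{LS2} that every weighing matrix of weight $n$ invariant under an abelian group is generated from a subgroup of order at most $2^{n-1}$, and they obtained the same bound for the order of a proper circulant weighing matrix of odd prime power weight. To our knowledge, all bounds to date are exponential in $n$, even for groups of prime order. (See~\cite{AGZ} for more background.) We show that much smaller subgroups suffice.

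\begin{theorem}\label{thm:cyclic}
Let $\varepsilon>0$, and let $n$ be sufficiently large in terms of $\varepsilon$. If $G$ is a finite cyclic group, then every $X\in\Z[G]$ of weight $n$ is generated from a subgroup of order at most $\exp(n^\varepsilon)$.
\end{theorem}

For general abelian groups, the correct exponent is $1/2$ rather than $0$.

\begin{theorem}\label{thm:abelian}
Let $\varepsilon>0$, and let $n$ be sufficiently large in terms of $\varepsilon$. If $G$ is a finite abelian group, then every $X\in\Z[G]$ of weight $n$ is generated from a subgroup of order at most $\exp(n^{1/2+\varepsilon})$.
\end{theorem}

Appendix~\ref{apdx} exhibits, for infinitely many $n$, weighing matrices that require a subgroup of order at least $7^{\sqrt n/2}$. Theorem~\ref{thm:cyclic} has the following consequences.

\begin{corollary}\label{cor}
Let $\varepsilon>0$, and let $n$ be sufficiently large in terms of $\varepsilon$.
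\begin{enumerate}
\item[(a)] Suppose that there is a proper circulant weighing matrix of order $v$ and weight $n$. If $n$ is an odd prime power, or if $\gcd(v,n)=1$, then $v\le\exp(n^\varepsilon)$.
\item[(b)] If $p>\exp(n^\varepsilon)$ is prime, then every $\alpha\in\Z[\zeta_p]$ with $|\alpha|^2=n$ is an integer multiple of a root of unity.
\end{enumerate}
\end{corollary}

Our proof uses compactness and gives no explicit dependence on $\varepsilon$. We do not know whether Theorem~\ref{thm:cyclic} holds with a polynomial bound.

The exponential bounds come from the observation that the support of $X$ has no unique difference (see~\cite{LS2,LS3}). That observation cannot do better on its own, since Straus~\cite{straus} constructed subsets of $\Z/p\Z$ of size $O(\log p)$ with no unique difference. We use the additional fact that the contributions to each difference cancel in a field of characteristic zero.

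Here is the plan. We show that a few well-chosen group elements always suffice to link a positive proportion of the support of $X$ to other points of the support. If this failed, then an averaging argument over scales would show that sums of random points of the support have very few representations. The points would then behave like monomials of bounded degree in many variables, and such monomials cannot cancel as $XX^*=n$ requires. By iterating, we express the entire support in terms of a small set of generators.

\section{Additive-combinatorial input}

For a subset $\Gamma$ of an abelian group, let $\|g\|_\Gamma$ be the least number of elements of $\Gamma\cup(-\Gamma)$, with repetition allowed, that sum to $g$. Set $\|g\|_\Gamma:=\infty$ if there is no such sum. We cannot simply take the quotient by $\langle\Gamma\rangle$, since this subgroup may be everything, so our main tool concerns differences that agree up to a short word in $\Gamma$.

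\begin{proposition}\label{prop}
For each $0<\varepsilon<1$, there is $c>0$ such that the following holds for all sufficiently large $n$. Let $A,\Gamma$ be subsets of a finite abelian group $G$ with $2\le|A|\le n$ and $|\Gamma|\le n$, let $L$ be a positive integer, and let $w\colon A\to\mathbb{C}\setminus\{0\}$. Suppose that $A\times A$ is partitioned into blocks such that
\begin{enumerate}
\item[(i)] $\|(a-b)-(a'-b')\|_\Gamma\le L$ whenever $(a,b)$ and $(a',b')$ lie in the same block;
\item[(ii)] the sum of $w(a)\overline{w(b)}$ vanishes over each block that is disjoint from the diagonal.
\end{enumerate}
Then there is a set $\Lambda\subseteq G$ of size at most $n^\varepsilon$ such that at least $c|A|$ elements $a\in A$ satisfy
$$\|a-a'\|_{\Gamma\cup\Lambda}\le n^3L\quad\text{for some }a'\in A\setminus\{a\}.$$
\end{proposition}

The proof has several precursors. The dimension bound in Lemma~\ref{lem:dim} is a variant of a theorem of Shkredov and Yekhanin~\cite{SY} on popular differences (see also the relative version of Bloom and Sisask~\cite{BS}). Lemma~\ref{lem:few} is similar in spirit to results of A.~Cohen and of Park~\cite{park} over $\mathbb{F}_2$, in which entropy becomes nearly additive after a quotient by a small subspace. The principle that plentiful short relations force low dimension is also familiar from locally correctable codes~\cite{KM}.

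\subsection{A model case}

Suppose that $A=\{\pm e_1,\dots,\pm e_k\}$, where the $e_i$'s satisfy no short relations, and that the blocks are the fibers of $(a,b)\mapsto a-b$. For $i\neq j$, the difference $e_i+e_j$ has exactly two representations. With $f_+(i):=w(e_i)$ and $f_-(i):=\overline{w(-e_i)}$, condition (ii) gives
$$f_+(i)f_-(j)+f_+(j)f_-(i)=0.$$
So any two of the nonzero ratios $f_+(i)/f_-(i)$ are negatives of each other, which forces $k\le2$. In his proof of Cameron's conjecture on orbit algebras, Pouzet extended this phenomenon to all degrees.

\begin{theorem}[Pouzet~\cite{pouzet}]\label{thm:pouzet}
For all positive integers $d_+,d_-$, there is an integer $\tau$ with the following property. Let $I$ be a set with at least $d_++d_-$ elements. Let $f_+,f_-$ be functions, neither identically zero, from the $d_+$-element and $d_-$-element subsets of $I$ (respectively) to a field of characteristic zero. Suppose that
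$$\sum_{S\subseteq U,\ |S|=d_+}f_+(S)f_-(U\setminus S)=0$$
for every $U\subseteq I$ of size $d_++d_-$. Then some set of size at most $\tau$ meets every set on which $f_+$ or $f_-$ is nonzero.
\end{theorem}

We will extract such functions from a putative sequence of counterexamples to Proposition~\ref{prop}.

\subsection{Random sums have few representations}

Suppose that the proposition fails for some $\varepsilon$. Take a sequence of counterexamples with $n\to\infty$ and $c\to0$; asymptotic notation in this subsection refers to this sequence. Note that $|A|>n^\varepsilon$, since otherwise $\Lambda=A$ would work. Define
$$\Omega:=\{(a,1):a\in A\}\cup\{(-a,-1):a\in A\}\subseteq G\times\Z,$$
and call the second coordinate of an element of $\Omega$ its \emph{sign}. Regard $\Gamma$ as a subset of $G\times\{0\}$, and write $\|\cdot\|$ for $\|\cdot\|_\Gamma$. By projecting to $G$, we see that
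\begin{equation}\label{eq:star}
\PP_{x\in\Omega}\big(\|x-x'\|_{\Gamma\cup\Lambda}\le n^3L\text{ for some }x'\in\Omega\setminus\{x\}\text{ of the same sign}\big)=o(1),
\end{equation}
uniformly over $\Lambda\subseteq G\times\Z$ of size at most $n^\varepsilon$.

To absorb short words in $\Gamma$, we add some noise. Let $\xi:=\sum_{\gamma\in\Gamma}c_\gamma\gamma$, where the $c_\gamma$'s are independent and uniform in $\{1,\dots,nL\}$. Then $\|\xi\|\le n^2L$, and the total variation distance between $\xi$ and $\xi+e$ is at most $\|e\|/(nL)$.

Let $W_t$ be the sum of $t$ uniform elements of $\Omega$ and $t$ copies of $\xi$, all independent. Its support is covered by $(2n)^t$ balls of radius $tn^2L$. With $x$ an independent uniform element of $\Omega$, consider the conditional entropy
$$\eta_t:=\HH(x\mid x+W_t).$$
This quantity is non-decreasing in $t$ and lies in $[0,\log(2n)]$, so it is nearly constant at most scales. We first show that at such a scale, the plausible summands of a random sum are spanned by a small set.

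\begin{lemma}\label{lem:dim}
Suppose that $1\le t\le n^{\varepsilon/2}$ and $\eta_{2t}-\eta_t=O(1)$. Then we can assign sets $\Lambda(z)\subseteq B(z)\subseteq\Omega$ to the values $z$ of $x+W_{2t}$ so that $x\in B(x+W_{2t})$ with probability $1-o(1)$, and
$$|\Lambda(z)|\le n^{2\varepsilon/3},\qquad \|b\|_{\Gamma\cup\Lambda(z)}\le3n^{5/2}L\quad\text{for all }b\in B(z).$$
\end{lemma}

\begin{proof}
Write $Z:=x+W+W'$, where $W,W'$ are independent copies of $W_t$. Fix a value $z$, and let $\nu$ be the law of $W$ given $Z=z$. Define
$$\rho_z(b):=\sum_u\sqrt{\nu(u)\nu(z-b-u)}\le1,\qquad B(z):=\{b\in\Omega:\rho_z(b)\ge1/\log n\}.$$
Let $\nu_b$ be the law of $W$ given $Z=z$ and $x=b$. The symmetry between $W$ and $W'$ gives $\nu_b(u)=\nu_b(z-b-u)$, so by Jensen's inequality
$$-\log\rho_z(b)\le\sum_u\nu_b(u)\log\frac{\nu_b(u)}{\sqrt{\nu(u)\nu(z-b-u)}}=\sum_u\nu_b(u)\log\frac{\nu_b(u)}{\nu(u)}.$$
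The average of the right-hand side is the conditional mutual information
$$\mathbf{I}(x;W\mid Z)=\HH(x\mid Z)-\HH(x\mid x+W')=\eta_{2t}-\eta_t.$$
Markov's inequality now gives $\PP(x\notin B(Z))\ll1/\log\log n$.

Let $\Lambda=\Lambda(z)$ be a maximal subset of $B(z)$ such that every nontrivial $\{0,\pm1\}$-combination $g$ of its elements has $\|g\|>2tn^2L$. By maximality, $\|b\|_{\Gamma\cup\Lambda}\le|\Lambda|+2tn^2L$ for all $b\in B(z)$. It remains only to bound $|\Lambda|$.

Form a bipartite graph on two copies of $\supp\nu$ by joining $u$ to $u'$, with label $b$, whenever $z-u-u'=b\in\Lambda$. The edges at each vertex have distinct labels. Let $k$ be the largest minimum degree of a subgraph. We can orient the edges so that all out-degrees are at most $k$, and then Cauchy--Schwarz gives
$$\frac{|\Lambda|}{\log n}\le\sum_{\text{edges }uu'}\sqrt{\nu(u)\nu(u')}\le\sqrt{2k}\cdot\sqrt{2|\Lambda|}.$$
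Thus $|\Lambda|\le4k(\log n)^2$.

Put $q:=\lfloor t\log_2(2n)\rfloor+1$, and suppose that $k\ge5q$. Then some vertex starts at least $(4q)^q$ walks of length $q$ with distinct labels. The endpoint of such a walk is a fixed element plus the alternating sum of its labels. Each signed set of labels comes from at most $q!\le q^q$ walks, so at least $4^q$ signed sets occur. By averaging, some assignment of signs to all of $\Lambda$ agrees with at least $2^q>(2n)^t$ of them. Two of the corresponding endpoints lie in the same ball of radius $tn^2L$, and their difference contradicts the choice of $\Lambda$. Hence $|\Lambda|\le20q(\log n)^2\le n^{2\varepsilon/3}$.
\end{proof}

Next, we show that if $j$-fold sums had many representations, then $\eta_t$ would increase quickly at every scale. Set $D:=10/\varepsilon$.

\begin{lemma}\label{lem:few}
Fix positive integers $j\ge2$, $m$ and $M$. Partition $\Omega^j$ into parts of size at most $M$, such that the sums of any two tuples in the same part are within distance $mL$. Then the part $P$ containing a uniformly random tuple satisfies
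$$\EE\log|P|\le Dj\log j+o(1).$$
\end{lemma}

\begin{proof}
As $t$ ranges over the powers of $3j$ up to $n^{\varepsilon/2}$, the increments $\eta_{3jt}-\eta_t$ sum to at most $\log(2n)$. So we can fix $t\le n^{\varepsilon/2}$ with
$$\eta_{3jt}-\eta_t\le3\varepsilon^{-1}\log(3j).$$
In particular, Lemma~\ref{lem:dim} applies.

Let $y=(y_1,\dots,y_j)$ be uniform in $\Omega^j$, and let $y'$ be uniform in the part containing $y$. Then $y'$ is also uniform in $\Omega^j$. Obtain $Z_i$ from $y_i$ by adding a fresh independent copy of $W_{2t}$, and put $\mathbf{Z}:=(Z_1,\dots,Z_j)$. Expanding $\HH(y,y'\mid\mathbf{Z})$ in two ways gives
\begin{equation}\label{eq:chain}
j\eta_{2t}+\EE\log|P|=\HH(y'\mid\mathbf{Z})+\HH(y\mid y',\mathbf{Z}).
\end{equation}

For the first term on the right, write $Z:=\sum_iZ_i=\sum_iy_i'+e+W$, where $e:=\sum_i(y_i-y_i')$ and $W$ is a copy of $W_{2jt}$ independent of $(y,y')$. Since $\|e\|\le mL$, there is a coupling in which $Z$ agrees, outside an event of probability at most $m/n$, with $Z^\circ:=\sum_iy_i'+W^\circ$, where $W^\circ$ is another such copy. Conditioning on the indicator of this event shows that
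$$\HH(y_i'\mid Z)\le\HH(y_i'\mid Z^\circ)+O\Big(\frac{\log n}{n}\Big)\le\eta_{3jt}+o(1).$$
The last step holds because adding further independent terms turns $Z^\circ-y_i'$ into a copy of $W_{3jt}$ that is independent of $y_i'$. Therefore $\HH(y'\mid\mathbf{Z})\le j\eta_{3jt}+o(1)$.

For the second term, reveal the signs of the $y_i$'s, at a cost of $j\log2$. With probability $1-o(1)$, we have $y_i\in B(Z_i)$ for all $i$. Suppose that another tuple $y''$ in the same part has this property and has the same signs as $y$. Choose $i$ with $y_i''\ne y_i$. The difference $y_i-y_i''$ is within distance $mL$ of $\sum_{k\ne i}(y_k''-y_k)$, so
$$\|y_i-y_i''\|_{\Gamma\cup\Lambda_i}\le6jn^{5/2}L+mL\le n^3L,\qquad\text{where }\Lambda_i:=\bigcup_{k\ne i}\Lambda(Z_k).$$
For each fixed $i$, the set $\Lambda_i$ is independent of $y_i$ and has size at most $n^\varepsilon$. By \eqref{eq:star}, such a $y''$ exists with probability $o(1)$. So we can identify $y$ among at most $M$ candidates with probability $1-o(1)$, and Fano's inequality gives $\HH(y\mid y',\mathbf{Z})\le j\log2+o(1)$.

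Substituting into \eqref{eq:chain}, we obtain
$$\EE\log|P|\le3\varepsilon^{-1}j\log(3j)+j\log2+o(1)\le Dj\log j+o(1).\qedhere$$
\end{proof}

\subsection{Assigning degrees}

We now pass to an ultraproduct of the counterexamples along a nonprincipal ultrafilter, keeping the same letters for the limiting objects. Probabilities refer to Loeb measure, and $\N$ denotes the standard positive integers. Let
$$V:=(G\times\Z)\big/\{g:\|g\|\le mL\text{ for some }m\in\N\}.$$
Call two tuples in $\Omega^j$ \emph{equivalent} if their sums agree in $V$, and let $r_j(y)$ be the size of the equivalence class of $y$.

\begin{lemma}\label{lem:limit}
For each $j\ge2$, the function $r_j$ is almost surely finite, and $\EE\log r_j\le Dj\log j$.
\end{lemma}

\begin{proof}
Let $N_m(y)$ be the internal set of tuples whose sum is within distance $mL$ of the sum of $y$. The class of $y$ is the increasing union of these sets.

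Given $m$ and $M\ge2$, take an internal maximal disjoint family of sets $N_m(y)$ of size at least $M$. Attach each remaining tuple $y$ with $|N_m(y)|\ge M$ to a member of the family that meets $N_m(y)$. Cut the resulting cells into parts of size between $M$ and $2M$, and put all other tuples in singleton parts. Sums within a part differ by at most $4mL$, so Lemma~\ref{lem:few} gives $\PP(|N_m(y)|\ge M)\le Dj\log j/\log M$. Letting $m\to\infty$ and then $M\to\infty$ shows that $r_j$ is almost surely finite.

Now consider the sets $N_m(y)$ that equal $N_{3m}(y)$ and have size at most $m$. Any two of them are equal or disjoint. Complete them with singletons to an internal partition $\mathcal{P}_m$. For almost every $y$, the part of $\mathcal{P}_m$ containing $y$ is the class of $y$ for all large $m$. The result follows from Lemma~\ref{lem:few} and Fatou's lemma.
\end{proof}

From now on, let $y=(y_i)_{i\in\N}$ consist of the first countably many coordinates of a uniform element of $\Omega^N$, where $N$ is an infinite hyperinteger. For a finite set $J\subseteq\N$, a \emph{move on $J$} replaces the subtuple indexed by $J$ with an equivalent tuple. Finite permutations are moves, and so are compositions of moves. Let $\CC$ be the set of sequences obtained from $y$ by a move.

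Almost surely, every move is given by one of countably many internal functions, namely those listing the first few elements of some $N_m(\cdot)$ in an internal order. This makes all of the events below measurable. Averaging over the parts of $\mathcal{P}_m$ preserves Loeb integrals, so by dominated convergence every event $\mathcal{G}$ satisfies
\begin{equation}\label{eq:avg}
\PP(\mathcal{G})=\EE\big(\text{proportion of the moves on $J$ that take $y$ into $\mathcal{G}$}\big).
\end{equation}
In particular, an almost sure property of $y$ almost surely holds for all $z\in\CC$.

For $z\in\CC$ and $J\subseteq\N$, let $E_J(z)\subseteq\Omega$ be the set of entries of tuples equivalent to $(z_i)_{i\in J'}$, as $J'$ ranges over the finite subsets of $J$. Let $V_J(z)$ be the subgroup of $V$ generated by $E_J(z)$, and abbreviate $V_{\neg i}(z):=V_{\N\setminus\{i\}}(z)$. Note that $V_{\neg i}(z)$ is unchanged by moves on sets avoiding $i$, and that $E:=E_\N(z)$ and $V_\N:=V_\N(z)$ do not depend on $z$.

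We record the coordinates on which an element $g\in V_\N$ depends by setting
$$S_z(g):=\{i\in\N:g\notin V_{\neg i}(z)\}.$$
This set is finite, since it lies in $J$ whenever $g\in V_J(z)$. Because each $V_{\neg i}(z)$ is a group, we have
\begin{equation}\label{eq:supp}
S_z(g)\,\triangle\,S_z(g')\subseteq S_z(g+g')\subseteq S_z(g)\cup S_z(g').
\end{equation}
Define the \emph{degree} of $x\in E$ to be $\deg x:=\sup_{z\in\CC}|S_z(x)|$.

\begin{lemma}\label{lem:finite}
Almost surely, every element of $E$ has finite degree.
\end{lemma}

\begin{proof}
It suffices to treat $y_1$. Suppose that $\PP(\deg y_1=\infty)=2\theta>0$, and fix an integer $d>2D/\theta$. For suitable $k,M\in\N$, the following event $\mathcal{G}$ has probability at least $\theta$: we have $r_k(y_1,\dots,y_k)\le M$, and some move on $[k]$ produces a sequence $y'$ with $|S_{y'}(y_1)|\ge d$.

Let $j>k$. Let $\mathcal{R}$ be the set of sequences obtained from $y$ by moves on $[j]$, and let $\mathcal{R}'\subseteq\mathcal{R}$ consist of those with first entry $y_1$. For each $z\in\mathcal{R}'\cap\mathcal{G}$, choose a move on $[k]$ producing $z'$ with $|S_{z'}(y_1)|\ge d$. Note that $S_{z'}(y_1)\subseteq[k]$. For each permutation $\pi$ of $[j]$, the permuted sequence $\pi z'$ lies in $\mathcal{R}$, and $S_{\pi z'}(y_1)$ is a subset of $\pi([k])$ of size at least $d$.

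Thus, given the sequence $\pi z'$, there are at most $(k/j)^dj!$ possibilities for $\pi$, and then at most $M$ possibilities for $z$. Counting the pairs $(z,\pi)$ gives
$$|\mathcal{R}'\cap\mathcal{G}|\le M(k/j)^d|\mathcal{R}|.$$
By \eqref{eq:avg} with $J=\{2,\dots,j\}$, we have $|\mathcal{R}'\cap\mathcal{G}|\ge\theta|\mathcal{R}'|/2$ with probability at least $\theta/2$. Since $|\mathcal{R}|\ge|\mathcal{R}'|$ always holds, we deduce that
$$\EE\log r_j-\EE\log r_{j-1}=\EE\log\frac{|\mathcal{R}|}{|\mathcal{R}'|}\ge\frac{\theta d}{2}\log j-O(1),$$
with an implied constant independent of $j$. Summing over $j$ contradicts Lemma~\ref{lem:limit}.
\end{proof}

We also need to know that auxiliary coordinates can be replaced with fresh ones.

\begin{lemma}\label{lem:fresh}
Almost surely, the following hold for all $z\in\CC$ and $i,R\in\N$.
\begin{enumerate}
\item[(a)] We have $z_i\notin V_{\neg i}(z)$. If $x\in\Omega$ has the same sign as $z_i$ and $x-z_i\in V_{\neg i}(z)$, then $x=z_i$.
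\item[(b)] Each $g\in V_\N$ lies in $V_J(z)$ for some finite $J\subseteq S_z(g)\cup(R,\infty)$. Each $x\in E$ lies in $E_J(z)$ for some finite $J\subseteq S_z(x)\cup(R,\infty)$.
\item[(c)] Some move on a subset of $\{i\}\cup(R,\infty)$ takes $z$ to a sequence $z'$ with $|S_{z'}(z_i)|=\deg z_i$.
\item[(d)] Infinitely many entries of $z$ have the same sign and degree as $z_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $z=y$. The elements of $V_{\neg i}(y)$ are given by countably many internal functions of the coordinates other than $y_i$. Fix these coordinates, a value $g$ of one such function, and $m\in\N$. By \eqref{eq:star} with $\Lambda=\{g\}$, only an infinitesimal proportion of the choices of $y_i$ admit some $x\ne y_i$ of the same sign with $\|x-y_i-g\|\le mL$. The elements of $\Omega$ within distance $mL$ of $g$ have the same sign and are within distance $2mL$ of one another, so they too form an infinitesimal proportion. This proves (a). In particular, $E$ maps injectively to $V$.

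For the rest, recall that a random subset of a countably infinite set is almost surely empty or infinite if its law is invariant under finite permutations. This immediately gives (d).

For (b), suppose that $g\in V_J(y)$ with $J$ finite, and let $i\in J\setminus S_y(g)$. Then $g$ is given by one of countably many internal functions of the coordinates in a finite set $J'\not\ni i$. Fix $J,J',i$ and this function. The set of indices $k\notin(J\cup J')\setminus\{i\}$ for which $g\in V_{(J\setminus\{i\})\cup\{k\}}(y)$ has a permutation-invariant law. It contains $i$, so it is almost surely infinite. We can therefore replace the indices in $J\setminus S_y(g)$, one at a time, with indices larger than $R$. The same argument applies to $E_J$.

For (c), Lemma~\ref{lem:finite} provides a suitable move on some finite set $J\ni i$. For each $i'\in J\setminus\{i\}$, the set of $k\notin J\setminus\{i'\}$ such that $(J\setminus\{i'\})\cup\{k\}$ admits a suitable move again has a permutation-invariant law, and we conclude in the same way.
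\end{proof}

\subsection{Proof of the proposition}

\begin{proof}[Proof of Proposition~\ref{prop}]
Fix an outcome $y$ for which all of the almost sure statements above hold and both signs occur. All degrees are positive by Lemma~\ref{lem:fresh}(a).

Given finitely many entries of a member of $\CC$, we can apply Lemma~\ref{lem:fresh}(c) to each of them, using moves on pairwise disjoint sets. Since $V_{\neg i}$ is unaffected by moves avoiding $i$, this produces $z\in\CC$ for which the chosen entries $x$ have pairwise disjoint sets $S_z(x)$ of size $\deg x$. We call this \emph{separating} the entries.

Suppose that $\alpha,\beta$ are two entries of a member of $\CC$, and that $(\alpha',\beta')$ is equivalent to $(\alpha,\beta)$. After separating $\alpha,\beta$, we see from \eqref{eq:supp} that $S_z(\alpha)\sqcup S_z(\beta)\subseteq S_z(\alpha')\cup S_z(\beta')$. The elements $\alpha',\beta'$ are also two entries of a member of $\CC$, so by symmetry
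\begin{equation}\label{eq:deg}
\deg\alpha+\deg\beta=\deg\alpha'+\deg\beta'.
\end{equation}

Let $d_+$ and $d_-$ be the smallest degrees of positive and negative elements of $E$, and take $\tau$ from Theorem~\ref{thm:pouzet}. By Lemma~\ref{lem:fresh}(d), some member of $\CC$ has infinitely many positive entries of degree $d_+$. Moves change only finitely many entries, so every member has this property, and likewise for $d_-$. Separate $\tau+1$ entries of each kind, and fix the resulting sequence $z$. Write $S$ for $S_z$, and let $I$ be the disjoint union of the sets $S(x)$ over the chosen entries. For $i\in I$, let $x_i$ be the chosen entry with $i\in S(x_i)$.

Call an element $x\in E$ of sign $\pm$ a \emph{monomial} if
$$S(x)\subseteq I,\qquad|S(x)|=\deg x=d_\pm,\qquad x-x_i\in V_{\neg i}(z)\ \text{ for all }i\in S(x).$$
The chosen entries are monomials. We establish two properties.

First, a monomial $x$ is determined by its sign and by $S(x)$. Indeed, if $x'$ is a monomial with the same data, then $S(x'-x)=\emptyset$. Choose $z'\in\CC$ with $z'_1=x$, and choose $R\ge1$ beyond which $z'$ agrees with $z$. Lemma~\ref{lem:fresh}(b) gives $x'-x\in V_{\neg1}(z')$, so $x'=x$ by Lemma~\ref{lem:fresh}(a).

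Second, let $\alpha,\beta$ be positive and negative monomials with $S(\alpha)\cap S(\beta)=\emptyset$, and put $U:=S(\alpha)\cup S(\beta)$. We claim that every pair $(\alpha',\beta')$ equivalent to $(\alpha,\beta)$ consists of monomials with $S(\alpha')\sqcup S(\beta')=U$. By Lemma~\ref{lem:fresh}(b), we have $\alpha\in E_J(z)$ and $\beta\in E_{J'}(z)$ for some disjoint finite sets $J,J'$. So $\alpha,\beta$ are two entries of a member of $\CC$. In particular, their equivalence class is finite and $\alpha',\beta'\in E$. These two elements have opposite signs, say with $\alpha'$ positive, and then \eqref{eq:deg} and minimality force $\deg\alpha'=d_+$ and $\deg\beta'=d_-$. By \eqref{eq:supp}, the sets $S(\alpha'),S(\beta')$ cover $U$, so they partition it into parts of sizes $d_+,d_-$. Finally, for $i\in S(\alpha')$ we have
$$\alpha'\equiv\alpha'+\beta'\equiv\alpha+\beta\equiv x_i\pmod{V_{\neg i}(z)},$$
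and similarly for $\beta'$. This proves the claim.

Define $f_+(T):=w(a)$ if $(a,1)$ is a monomial with $S((a,1))=T$, and $f_-(T):=\overline{w(b)}$ if $(-b,-1)$ is a monomial with $S((-b,-1))=T$. Set all other values to zero. By the first property, these are well-defined functions with values in an ultrapower of $\mathbb{C}$.

Let $U\subseteq I$ have size $d_++d_-$. By the second property and hypothesis (i), the pairs $(a,b)$ contributing to $\sum_Tf_+(T)f_-(U\setminus T)$ form a finite union of blocks. None of these pairs is diagonal, because the corresponding sums satisfy $S(\alpha+\beta)=U\ne\emptyset$. So the sum vanishes by hypothesis (ii). But $f_+$ is nonzero on $\tau+1$ pairwise disjoint sets, which contradicts Theorem~\ref{thm:pouzet}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:cyclic} and~\ref{thm:abelian}}

Fix $0<\varepsilon\le1/10$, and let $X\in\Z[G]$ have large weight $n$. Implied constants may depend on $\varepsilon$.

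\subsection{Live and dead clusters}

A \emph{clustering of $\Gamma$-width $L$} is a partition of $\supp X$ into \emph{clusters} such that $\|a-b\|_\Gamma\le L$ whenever $a,b$ lie in the same cluster. Given a character $\chi$ of $G$, call a cluster $C$ \emph{$\chi$-live} if
$$w_\chi(C):=\sum_{a\in C}X_a\chi(a)$$
is nonzero. Proposition~\ref{prop} can merge only live clusters, so we need to know that clusters are often live. This is the only step that distinguishes cyclic groups from other abelian groups.

\begin{lemma}\label{lem:live}
Let $G$ be a finite abelian group.
\begin{enumerate}
\item[(a)] A uniformly random character $\chi$ satisfies $\PP(\chi(Y)\ne0)\ge|\supp Y|^{-1}$ for all nonzero $Y\in\Z[G]$.
\item[(b)] If $G$ is cyclic, then there is a distribution on characters such that $\PP(\chi(Y)\ne0)\gg|\supp Y|^{-\varepsilon/2}$ for all nonzero $Y\in\Z[G]$.
\end{enumerate}
\end{lemma}

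\begin{proof}
Part (a) is the usual uncertainty principle: the mean of $|\chi(Y)|^2$ is $\sum_gY_g^2$, and its maximum is at most $|\supp Y|\sum_gY_g^2$.

For (b), we choose characters independently on the Sylow subgroups. On $\Z/p^a\Z$, put $\theta_p:=p^{-\varepsilon/4}$, choose $r\ge0$ with probability $(1-\theta_p)\theta_p^r$, and take a character whose kernel has order $p^{\min(r,a)}$.

Let $F$ be a cyclotomic field of conductor coprime to $p$, and let $Y\in F[\Z/p^a\Z]$ have $k\ge2$ terms. Its stabilizer under translation has some order $p^r\le k$. A character with this kernel does not annihilate $Y$. This is clear if $r=a$. If $r<a$, then vanishing would make $Y$ invariant under the subgroup of order $p^{r+1}$, because the cyclotomic polynomial $\Phi_{p^{a-r}}$ is irreducible over $F$. So $Y$ survives with probability at least
$$(1-\theta_p)k^{-\varepsilon/4}\ge c_pk^{-\varepsilon/2},\qquad\text{where }c_p:=\min\{1,(1-\theta_p)2^{\varepsilon/4}\}.$$
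The bound $c_pk^{-\varepsilon/2}$ is also valid for $k=1$.

We now induct on the number of primes to show that $\PP(\chi(Y)\ne0)\ge|\supp Y|^{-\varepsilon/2}\prod_{p\mid|G|}c_p$. Write $G=G'\times\Z/p^a\Z$ with $p\nmid|G'|$, and suppose that $Y$ has $k$ nonzero coefficients as an element of $\Z[G'][\Z/p^a\Z]$. One of these coefficients has at most $|\supp Y|/k$ terms. Apply the inductive hypothesis to it, and then apply the previous paragraph. Since $c_p=1$ for all large $p$, the lemma follows.
\end{proof}

\subsection{Merging clusters}

\begin{lemma}\label{lem:merge}
Take a clustering of $\Gamma$-width $L$, where $|\Gamma|\le n/2$, and a character $\chi$. Then there are a set $\Lambda$ of size at most $n^{2\varepsilon}$ and a coarser clustering of $(\Gamma\cup\Lambda)$-width $L\exp(O(\log^2n))$ that has at most one $\chi$-live cluster.
\end{lemma}

\begin{proof}
Suppose that there are at least two live clusters. Pick a representative of each cluster, and let $A$ consist of the representatives of the live ones, with the weights $w_\chi$.

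Form a graph on all ordered pairs of clusters, live or not, by joining $(C_1,C_2)$ to $(C_1',C_2')$ when $C_1-C_2$ meets $C_1'-C_2'$. The difference of representatives changes by at most $4L$ along an edge, and hence by at most $4n^2L$ within a component. If $U$ is the union of the sets $C_1-C_2$ over a component, then summing over this component gives
$$\sum w_\chi(C_1)\overline{w_\chi(C_2)}=\sum_{g\in U}(XX^*)_g\,\chi(g).$$
This vanishes unless $0\in U$, in which case the component contains every pair $(C,C)$. Only pairs of live clusters contribute to the left-hand side. So the components induce a partition of $A\times A$ that satisfies the hypotheses of Proposition~\ref{prop}, with $4n^2L$ in place of $L$.

Add the resulting set of at most $n^\varepsilon$ elements to $\Gamma$, and merge live clusters whose representatives are now within distance $4n^5L$. The number of live clusters drops by at least $c|A|/2$, and the new width is at most $4n^6L+2L\le n^7L$. The process ends after $O(\log n)$ repetitions.
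\end{proof}

\subsection{Finishing up}

We now combine several characters. This iteration is modeled on Sanyal's bound~\cite{sanyal} for the Fourier dimension of a Boolean function, and the final step is a determinant argument of the kind used in~\cite{LS2,LS3}.

\begin{proof}[Proof of Theorems~\ref{thm:cyclic} and~\ref{thm:abelian}]
Put $K:=\lceil n^\varepsilon\rceil$ if $G$ is cyclic, and $K:=\lceil\sqrt n\rceil$ otherwise. Start with $\Gamma=\emptyset$, $L=1$ and singleton clusters.

Suppose that there are currently $\ell\ge8K$ clusters. At least half of them have size at most $2n/\ell$. By Lemma~\ref{lem:live}, each of these is live for a random character with probability at least $1/K$. Hence there are $K$ characters such that at least $\ell/4$ clusters are live for one or more of them. Apply Lemma~\ref{lem:merge} to the current clustering separately for each of these characters. Add all of the new generators to $\Gamma$, and take the finest common coarsening of the $K$ resulting clusterings.

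Each character leaves at most one of its live clusters unmerged. So at least $\ell/4-K\ge\ell/8$ clusters are merged, and the number of clusters drops by at least $\ell/16$. Meanwhile $|\Gamma|$ grows by at most $Kn^{2\varepsilon}$, and the width grows by a factor of $\exp(O(\log^2n))$. After $O(\log n)$ rounds, throughout which $|\Gamma|\le n/2$, fewer than $8K$ clusters remain. Adding one element of each to $\Gamma$, we arrive at
$$|\Gamma|\le Kn^{3\varepsilon}\qquad\text{and}\qquad\|a\|_\Gamma\le L:=\exp(O(\log^3n))\quad\text{for all }a\in\supp X.$$

Lift each $a\in\supp X$ to a vector $\tilde a\in\Z^\Gamma$ of $\ell^1$-norm at most $L$. Let $\widetilde G$ be the quotient of $\Z^\Gamma$ by all vectors $\tilde a_1-\tilde a_2-\tilde a_3+\tilde a_4$ with $a_1-a_2=a_3-a_4$. Write $\widetilde G=T\times\Z^s$ with $T$ finite. By Smith normal form, $|T|$ divides a nonzero minor of the matrix of relations, so Hadamard's inequality gives
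$$|T|\le(4L)^{|\Gamma|}\le\exp(Kn^{4\varepsilon}).$$

There is a natural homomorphism $\widetilde G\to G$, and two differences of lifts agree in $\widetilde G$ exactly when they agree in $G$. Thus $\widetilde X:=\sum_aX_a[\tilde a]$ satisfies $\widetilde X\widetilde X^*=n$. View $\widetilde X$ as a Laurent polynomial in $s$ variables with coefficients in $\Z[T]$. Each character of $T$ sends $\widetilde X$ to a unit in a complex Laurent polynomial ring, that is, to a single term. So the restrictions of $\widetilde X$ to distinct cosets of $T$ annihilate one another. Mapping to $G$, we conclude that $X$ is generated from the image of $T$. Since $\varepsilon$ was arbitrary, both theorems follow.
\end{proof}

For the corollary, we use a standard observation. Suppose that $X\in\Z[G]$ has weight $n$ and is a sum of mutually annihilating elements $X_i\in\Z[G]$. Then each character is nonzero on exactly one $X_i$. If $N_i$ characters are nonzero on $X_i$, then the identity coefficient of $X_iX_i^*$ is $nN_i/|G|$. This is an integer, so
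\begin{equation}\label{eq:coprime}
\text{if $\gcd(|G|,n)=1$, then only one $X_i$ is nonzero.}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (a), suppose that $X$ is proper and $v>\exp(n^\varepsilon)$. Theorem~\ref{thm:cyclic} splits $X$ into at least two nonzero, mutually annihilating pieces $X_i$ with disjoint supports. By \eqref{eq:coprime}, we have $\gcd(v,n)>1$. Moreover, for every prime $q\nmid v$ and generator $g$ of $\Z/q\Z$, the element
$$X_1[g]+(X-X_1)\in\Z[\Z/v\Z\times\Z/q\Z]$$
is a circulant weighing matrix of weight $n$. It is proper, since the differences of its support generate a subgroup that projects onto both factors. So there are infinitely many proper examples of weight $n$, and by~\cite{LS1} the weight is not an odd prime power.

For (b), write $\alpha=\sum_{g\in\Z/p\Z}X_g\zeta_p^g$, normalized so that $0$ is a most common value of the $X_g$'s. Taking the trace of $|\alpha|^2$ gives $\sum_{\{g,h\}}(X_g-X_h)^2=(p-1)n$. Every coefficient differs from at least $|\supp X|$ others, so $|\supp X|<2n$. Now $XX^*-n$ is a multiple of $\sum_g[g]$ with fewer than $p$ terms, so it is zero. By Theorem~\ref{thm:cyclic}, $X$ is generated from the trivial subgroup and therefore has a single term.
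\end{proof}

\appendix

\section{Tightness of Theorem~\ref{thm:abelian}}\label{apdx}

The following construction adapts the addressing function from the analysis of Boolean functions (see~\cite{sanyal}). Let $P$ be an elementary abelian group of order $m=2^h$. Let $G:=P\times(\Z/7\Z)^m$, where the copies of $\Z/7\Z$ are indexed by the characters $\psi$ of $P$. Let $Y_\psi$ be the element $-[1]+[2]+[3]+[5]$, of weight $4$, in the copy indexed by $\psi$. Define
$$X:=\sum_\psi\Big(\sum_{x\in P}\psi(x)[x]\Big)Y_\psi.$$
The $m$ summands have disjoint supports, so $X$ has coefficients $0,\pm1$. Applying $\psi$ in the $P$-coordinate sends $X$ to $mY_\psi$, so $X$ has weight $n=4m^2$.

Suppose that $X$ is generated from $H$, with restrictions $X_i$ to the cosets of $H$. For each $\psi$, the elements $\psi(X_i)\in\Z[(\Z/7\Z)^m]$ annihilate one another and sum to $mY_\psi$. By \eqref{eq:coprime}, one of them equals $mY_\psi$ and the others vanish. Fourier inversion on $P$ now shows that each $X_i$ is a sum of some of the $m$ summands defining $X$. The support of each summand therefore lies in a single coset of $H$, so $H$ contains every copy of $\Z/7\Z$. We conclude that
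$$|H|\ge7^m=7^{\sqrt n/2}.$$

\end{document}
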